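\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\mathrm{Gr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}: }

\begin{document}

\begin{center}
{\large\bf A Plancherel identity and the direct scattering problem for large
non-integrable perturbations of $\Gr(N,M)_{\ge0}$ Kadomtsev-Petviashvili solitons}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the eigenfunction and the continuous scattering data for any
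$\Gr(N,M)_{\ge0}$ KP soliton perturbed by a real function $v\in L^p(\RR^2)$,
$3/2<p<2$, of any size. For $p=2$ the eigenfunction need not exist. When $v$ is
also square integrable, we prove an exact Plancherel identity, in which each gap
between consecutive soliton parameters contributes a nonnegative term. For
$v\in L^1\cap L^2$ we deduce the Cauchy integral equation and a trace formula.
\end{abstract}

\section{Introduction}

Long waves on shallow water with weak transverse dependence are modelled by the
KPII equation
\[
(-4u_{x_3}+u_{x_1x_1x_1}+6uu_{x_1})_{x_1}+3u_{x_2x_2}=0 .
\]
Its regular line solitons are indexed by numbers $\kappa_1<\dots<\kappa_M$ and a
real $N\times M$ matrix $A$ of rank $N$ whose maximal minors $\Delta_I(A)$ are
nonnegative \cite{K17}. Put $x=(x_1,x_2)$ and
$\theta_\lambda(x)=\lambda x_1+\lambda^2x_2$. At $x_3=0$ the
{\bf $\Gr(N,M)_{\ge0}$ KP soliton} is
\begin{equation}\label{soliton}
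u_0=2\partial_{x_1}^2\ln\tau,\qquad \tau=\sum_{|I|=N}\tau_I,\qquad
\tau_I=\Delta_I(A)\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)
\prod_{i\in I}e^{\theta_{\kappa_i}} .
\end{equation}

Well-posedness and stability near line solitons are studied by PDE methods in
\cite{MST11,M15,P24}. The inverse scattering approach starts from the
{\bf Lax equation}
\[
(-\partial_{x_2}+\partial_{x_1}^2+u)\Psi=0,\qquad u=u_0+v .
\]
Its formal theory is due to Boiti, Pempinelli, Pogrebkov and Prinari (see
\cite{BPP11,BPP14}) and to Villarroel and Ablowitz \cite{VA04}. Wu \cite{Wu19}
constructed the eigenfunction and proved its Cauchy integral equation for $N=1$,
$M=2$, assuming that $v$ is small in $L^1\cap L^\infty$ and has four derivatives
in that space. Wu then treated the direct \cite{Wu21} and inverse \cite{Wu22}
problems for small, smooth, integrable perturbations when all $\Delta_I(A)>0$.
These papers estimate the continuous scattering data $s_c$ by
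$L^1\cap L^\infty$ norms of derivatives of $v$.

More is known for $u_0=0$. Wickerhauser \cite{W87,W88} gave the small data
theory, including a Plancherel identity. Grinevich \cite{G97} showed that the
transform of a large real exponentially decaying potential is nonsingular.
Recently Chen \cite{C26} proved the Plancherel identity for large real
$v\in L^2$ lying in $L^{3/2,4}$ or in certain scale invariant mixed norm spaces.
Both \cite{G97} and \cite{C26} allow for spectral points where the integral
equation of the eigenfunction is not uniquely solvable.

Our results hold for every soliton \eqref{soliton} and for real $v$ of any size,
with no assumption on derivatives.
\begin{itemize}
\item[$i.$] If $v\in L^p$, $3/2<p<2$, then for every nonreal $\lambda$ the
eigenfunction exists, is unique, and obeys an explicit bound. It satisfies the
$\bar\partial$-equation. Existence fails for some arbitrarily small
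$v\in L^2\cap L^\infty$ (Theorems \ref{T1} and \ref{T2}).
\item[$ii.$] If in addition $v\in L^2$, then we have the
{\bf Plancherel identity}
\begin{equation}\label{planch}
\|v\|_{L^2}^2=8\iint_\CC|\im\lambda|\,|s_c(\lambda)|^2d^2\lambda
+4\sum_{j=1}^{M-1}(\kappa_{j+1}-\kappa_j)F_j(v),
\end{equation}
where the $F_j$ are nonnegative convex functionals, defined as logarithms of
Fredholm determinants. This is the main result (Theorem \ref{T3}).
\item[$iii.$] If $v\in L^1\cap L^2$, then the Cauchy integral equation holds, and
\eqref{planch} becomes a trace formula involving the discontinuities of the
eigenfunction at the $\kappa_j$ (Theorem \ref{T4}).
\end{itemize}
Parts $i$ and $ii$ allow decay $|x|^{-1-\epsilon}$, while integrability asks for
$|x|^{-2-\epsilon}$. The proofs also cover $u_0=0$. In that case our class
contains Chen's class $L^2\cap L^{3/2,4}$, though not all of the mixed norm
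classes. We prove the Cauchy integral equation only for integrable $v$, and we do
not treat the inverse problem.

The method is to show that the logarithm of the regularized determinant of the
Lax equation is nonnegative, superharmonic in $\lambda$, and convex in $v$.
Reading a sum rule from a determinant follows Zakharov-Faddeev \cite{ZF71} and
Killip-Simon \cite{KS03}, and $\bar\partial$-equations for determinants go back
to Novikov-Khenkin \cite{NK87}. Positivity and convexity come from the theory of
non-intersecting paths \cite{KM59,EM98,BCR}. Related path integrals, which become
regularized determinants after centering, are used by Quastel and Rodriguez
\cite{QR26} to represent KPII solutions.

Section \ref{S2} estimates the Green function and Section \ref{S3} studies the
determinant for smooth compactly supported $v$. Parts $i$ and $ii$ are proved in
Section \ref{S4}, and part $iii$ in Section \ref{S5}.

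\section{The Green function}\label{S2}

Fix distinct reals $z_1,\dots,z_N\notin\{\kappa_j\}$ and let
$\mathfrak z(\lambda)=\prod_n(\lambda-z_n)$. In \cite{Wu19}, $N=1$ and $z_1=0$.
The {\bf Sato eigenfunction} $\varphi=e^{\theta_\lambda}\chi$ and its
{\bf adjoint} $\psi=e^{-\theta_\lambda}\xi$ are defined by
\[
\chi(x,\lambda)=\frac1{\mathfrak z(\lambda)}\sum_I\frac{\tau_I}{\tau}
\prod_{i\in I}(\lambda-\kappa_i),\qquad
\xi(x,\lambda)=\mathfrak z(\lambda)\sum_I\frac{\tau_I}{\tau}
\prod_{i\in I}\frac1{\lambda-\kappa_i}.
\]
Write $\varphi_j,\chi_j$ for their values and $\psi_j,\xi_j$ for their residues
at $\kappa_j$. Let $\mathcal L=-\partial_{x_2}+\partial_{x_1}^2+u_0$ and
$L_\lambda=\mathcal L+2\lambda\partial_{x_1}$. We use the following identities,
valid for all $\Gr(N,M)_{\ge0}$ solitons \cite{BPP14}, \cite[Section 2]{Wu21}:
\begin{equation}\label{sato}
\mathcal L\varphi=0,\qquad \mathcal L^\dagger\psi=0,\qquad
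\sum_{j=1}^M\varphi_j(x)\psi_j(x')=0 .
\end{equation}
By partial fractions,
\begin{equation}\label{pf}
\chi(x,\zeta)\xi(x',\zeta)=1+\sum_j\frac{\chi_j(x)\xi_j(x')}{\zeta-\kappa_j}.
\end{equation}
The numerators are real, and they are bounded because $0\le\tau_I\le\tau$.
Throughout, $\CC_+$ is the upper half plane, $\kappa_0=-\infty$,
$\kappa_{M+1}=\infty$, and
\begin{gather*}
\lambda=a+ib,\qquad d=\min_j|\lambda-\kappa_j|,\qquad (X,y)=x-x',\\
Y=X+2ay,\qquad \rho=|Y|+|y|^{1/2}+|b||y| .
\end{gather*}

For $b>0$ let $\Gamma$ be an arc from $\bar\lambda$ to $\lambda$ that crosses
$\RR$ once, to the left of $\kappa_1$. With $c<\kappa_1$, set
\begin{align*}
\Pi_\lambda(x,x')&=\frac1{2\pi i}\int_\Gamma\varphi(x,\zeta)\psi(x',\zeta)\,d\zeta,\\
P(x,x')&=\frac{1_{y>0}}{2\pi i}\int_{c-i\infty}^{c+i\infty}
\varphi(x,\zeta)\psi(x',\zeta)\,d\zeta .
\end{align*}
Both kernels are real. Put $\Pi_{\bar\lambda}=\Pi_\lambda$. Then $\Pi_\lambda$
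extends continuously to $\lambda\in(\kappa_j,\kappa_{j+1})$, where it equals
\begin{equation}\label{Pij}
\Pi_j(x,x')=-\sum_{l\le j}\varphi_l(x)\psi_l(x')=\sum_{l>j}\varphi_l(x)\psi_l(x').
\end{equation}
By \eqref{sato}, $c$ may be any point outside $(\kappa_1-1,\kappa_M+1)$. Taking
the one nearest to $-X/2y$ shows that $P$ differs from the Gauss kernel by
$O(y^{-1/4}e^{Cy-X^2/4y})$. Hence $P$ is the heat kernel of the bounded potential
$u_0$. Therefore
\[
\mathcal G=\Pi_\lambda-P,\qquad G(x,x',\lambda)=e^{-\theta_\lambda(x-x')}\mathcal G
\]
are fundamental solutions of $\mathcal L$ and $L_\lambda$ in $x$, and of their
transposes in $x'$. This is the Green function of \cite{BPP11}, written with a
different contour. Let $G^0$ be the kernel obtained by replacing \eqref{pf}
with $1$.

The majorant $1/\rho$ for $G^0$ appears in \cite{C26}. We need it for $G$.

\begin{proposition}\label{green}
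For $\lambda\notin\{\kappa_j\}$ and $x\ne x'$,
\begin{equation}\label{Gest}
|G^0|\le\frac C\rho,\qquad |G-G^0|\le C\min\Big\{1,\frac1{d\rho}\Big\},
\end{equation}
where $C$ depends only on the $\kappa_j$. If $\lambda$ is real and $y\le0$, then
\begin{equation}\label{Greal}
|G|\le Ce^{-d|Y|-d^2|y|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma=-1$ if $Y\ge0$ and $\sigma=1$ otherwise. For $\zeta=a+w$ put
\[
E(\zeta)=\theta_\zeta(x-x')-\re\theta_\lambda(x-x')=wY+(w^2+b^2)y .
\]
Estimate \eqref{Greal} follows from the first sum in \eqref{Pij} if $Y\ge0$, and
from the second if $Y<0$. For \eqref{Gest} we may assume $b>0$, by symmetry and
continuity.

\step{Step 1 ($y>0$)}
Here $\mathcal G=-\frac1\pi\im\int\varphi\psi\,d\zeta$ along the ray
$\zeta=\lambda+t(i+\sigma/2)$, $t\ge0$. On this ray
\[
\re E=-\tfrac12t|Y|-(2bt+\tfrac34t^2)y\le\min\{0,\,1-\tfrac12t\rho\},\qquad
|\zeta-\kappa_j|\ge\max\{b+t,\,d/3\}.
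\]
This gives the bounds $C/\rho$ and $C/(d\rho)$. For the bound by a constant,
consider $\im\int e^E(\zeta-\kappa_j)^{-1}d\zeta$. The part $t>1/\rho$ is $O(1)$.
For $t\le1/\rho$ we have $|e^E-1|\le|E|\le C\rho(b+t)$, so replacing $e^E$ by $1$
costs $O(1)$. What remains is an increment of $\arg(\zeta-\kappa_j)$, which is at
most $\pi$ in modulus.

\step{Step 2 ($y\le0$)}
Choose $\epsilon\in[\frac12,1]$ so that $a'=a+\sigma\epsilon b$ is at distance at
least $b/(4M)$ from every $\kappa_j$. By the residue theorem and \eqref{sato},
\[
\mathcal G=\frac1\pi\im\int_{a'}^\lambda\varphi\psi\,d\zeta
+\sigma\sum_{\sigma(\kappa_j-a')>0}\varphi_j(x)\psi_j(x').
\]
On the segment $\zeta=\lambda+t(\sigma\epsilon-i)$, $0\le t\le b$, we have
\[
\re E\le-\epsilon t|Y|-bt|y|\le1-\tfrac12t\rho .
\]
Also $|\zeta-\kappa_j|\ge b/C$, and hence $|\zeta-\kappa_j|\ge d/C$ because
$|\zeta-\lambda|\le2b$. So the integral obeys \eqref{Gest}. For each $j$ in the
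sum, $d_j=|\lambda-\kappa_j|$ satisfies $b\le d_j\le3|\kappa_j-a|$. Thus
\[
e^{E(\kappa_j)}\le e^{-d_j|Y|/3-d_j^2|y|}\le\min\{1,\,C/(d_j\rho)\}.\qedhere
\]
\end{proof}

Integrating first in $X$ gives
\begin{equation}\label{rho}
\|\rho^{-1}\|_{L^q}=C_q|b|^{1-3/q}\ \ (2<q<3),\qquad
\|\rho^{-1}1_{\rho<1}\|_{L^q}\le C_q\ \ (1\le q<3).
\end{equation}
Let $\eta_R(x)=\eta(x/R)$, where $0\le\eta\le1$ is smooth, equals $1$ for
$|x|\le1$, and vanishes for $|x|\ge2$.

\begin{lemma}\label{liouville}
Let $b\ne0$, let $h$ be bounded and continuous, and let
$L_\lambda h=f\in L^p_{\rm loc}$ with $p>3/2$. For fixed $x$ and large $R$,
\[
\Big|h(x)-\iint G\,\eta_Rf\,dx'\Big|\le
C_\lambda\sup_{|x'|\ge R}|h|\ \|G(x,\cdot,\lambda)\|_{L^2(R/2<|x'|<3R)},
\]
and the last norm is bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Since $\eta_Rh$ has compact support, it equals
$\iint G\,L_\lambda(\eta_Rh)\,dx'$. In the commutator $[L_\lambda,\eta_R]h$, move
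the derivative from $h$ to $G$. The derivatives of $\eta_R$ are bounded in $L^2$.
The energy inequality for the transposed equation bounds $\partial_{x_1'}G$ in
$L^2(R<|x'|<2R)$ by the displayed norm of $G$. That norm is bounded because
$\rho\ge|x-x'|/C_\lambda$.
\end{proof}

\section{The Fredholm determinant}\label{S3}

From now on $v$ is real. Let $Kf(x)=\iint G(x,x',\lambda)v(x')f(x')\,dx'$ and
$H=L^2(|v|dx)$. For $3/2<p<2$ put
\[
\mathfrak n=(1+d^{-1})\,|b|^{3/p-2}\,\|v\|_{L^p}.
\]
By \eqref{Gest}, \eqref{rho} and Young's inequality, the Hilbert-Schmidt norm of
$K$ on $H$ and its operator norm on $L^\infty$ satisfy
\begin{equation}\label{HS}
\|K\|_{HS}+\|K\|_{L^\infty\to L^\infty}\le
C\min\{\mathfrak n,\ \|v\|_{L^1\cap L^2}\}.
\end{equation}
Define $D(\lambda,v)=\det_2(1+K)$. We use standard properties of $\det_2$
\cite[Chapter 9]{S05}, \cite[XI.6]{DS}. It is Lipschitz on bounded sets of
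Hilbert-Schmidt operators, and
\begin{gather}
\det{}_2\big((1+K_1)(1+K_2)\big)=\det{}_2(1+K_1)\det{}_2(1+K_2)\,e^{-\tr K_1K_2},
\label{prod}\\
|D|\le e^{\|K\|_{HS}^2/2},\qquad
\|D\,(1+K)^{-1}\|\le e^{(1+\|K\|_{HS}^2)/2}.\label{carleman}
\end{gather}
Passing to the kernel $|v(x)|^{1/2}G\,\sgn v(x')|v(x')|^{1/2}$ on $L^2(\RR^2)$
shows that $D$ is continuous in $v\in L^1\cap L^2$. It is also continuous in
$v\in L^p$, locally uniformly in $\lambda\notin\RR$.

In the rest of this section $v$ is a {\bf test potential}, that is, a real
function in $C_c^\infty(\RR^2)$. Then $D=\det_2(1+\mathcal Gv)$ on $L^2(B)$ for
any large square $B=[-S,S]^2$. So $D$ is real, continuous on
$\CC\setminus\{\kappa_j\}$, and equal to a constant $D_j$ on
$(\kappa_j,\kappa_{j+1})$. The operator $Pv$ is Volterra, so $\det_2(1-Pv)=1$,
and \eqref{prod} gives
\begin{equation}\label{Z}
Z(\lambda,v):=D(\lambda,v)\exp\iint\Pi_\lambda(x,x)v\,dx
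=\det\big(1+\Pi_\lambda v(1-Pv)^{-1}\big).
\end{equation}
Write $Z_j$ for the value of $Z$ on $(\kappa_j,\kappa_{j+1})$. Note that
$D_0=D_M=Z_0=Z_M=1$.

We use the Karlin-McGregor theorem \cite{KM59} in the following form. For the
heat kernel of a bounded potential, the $r\times r$ determinant between two
ordered $r$-tuples of points is the integral of the Feynman-Kac weight over
$r$-tuples of non-intersecting Brownian paths joining them. In particular it is
nonnegative.

\begin{lemma}\label{realaxis}
$D_j\ge1$ for all $j$.
\end{lemma}

\begin{proof}
Fix $t\in(\kappa_j,\kappa_{j+1})$ and multiply all kernels by
$e^{-\theta_t(x-x')}$, keeping their names. Write $\Pi_j(x,x')=U(x)V(x')$, with a
row $U$ and a column $V$ of minimal length $r$. We may assume $r\ge1$. By
minimality, the entries of $U$ are linear combinations of functions
$\Pi_j(\cdot,x')$, and those of $V$ are combinations of functions
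$\Pi_j(x,\cdot)$. By \eqref{Pij} they decay exponentially on each horizontal
line. By \eqref{Greal},
\[
\epsilon_S=\|U(\cdot,-S)\|_{L^1}+\|V(\cdot,S)\|_{L^1}\to0\qquad(S\to\infty).
\]
By \eqref{Gest}, $P(x,x')=U(x)V(x')+O(1)$ for $y\ge1$.

\step{Step 1 (Normalization)}
The matrix $J=\int VU\,dx_1$ does not depend on $x_2$. Integrating over the line
$x_2'=-S$, we get $U(x)=\int PU\,dx_1'=U(x)J+O(\epsilon_S)$. Hence $J$ is the
identity.

\step{Step 2 (Signs)}
Choose ordered points $x^1,\dots,x^r$ on the line $x_2=-S$ that maximize
$|\det Q|$, where $Q=(V(x^1),\dots,V(x^r))$. The maximum is positive by Step 1.
By Cramer's rule the entries of $Q^{-1}V$ are bounded by $1$ on that line.
Therefore $Q^{-1}=\int Q^{-1}VU\,dx_1=O(\epsilon_S)$, and
\[
\big(P(x,x^1),\dots,P(x,x^r)\big)Q^{-1}\to U(x).
\]
Let $S\to\infty$ along a sequence on which $\det Q$ has one sign. By the
Karlin-McGregor theorem, $\det[U_k(w^i)]$ does not change sign as
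$(w^1,\dots,w^r)$ ranges over the ordered $r$-tuples of a horizontal line. The
same argument on the lines $x_2=S$ gives this property for $V$.

\step{Step 3 (Jensen's inequality)}
Fix a large $S$. The row $U^v=(1-Pv)^{-1}U$ solves the perturbed equation and
equals $U$ for $x_2\le-S$. Moreover
$\partial_{x_2}\int VU^v dx_1=\int VvU^v dx_1$. By \eqref{Z} and Step 1,
$Z_j=\det\int_{x_2=S}VU^v\,dx_1$. The Cauchy-Binet formula and the
Karlin-McGregor theorem now give
\[
Z_j(v)=\int\exp\Big(\sum_{i=1}^r\int v(\omega_i(s),s)\,ds\Big)\,\mathbb P(d\omega),
\]
where $\mathbb P$ is a measure on non-intersecting paths that does not depend on
$v$. It has one sign by Step 2, and its mass is $Z_j(0)=1$. The mean of the
exponent is $\partial_\epsilon Z_j(\epsilon v)|_{\epsilon=0}=\iint\Pi_j(x,x)v\,dx$.
Jensen's inequality gives $D_j\ge1$.
\end{proof}

Where $D\ne0$, define $\Psi=e^{\theta_\lambda}m=(1+\mathcal Gv)^{-1}\varphi$ and,
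as in \cite{Wu19}, the {\bf continuous scattering data}
\begin{equation}\label{sc}
s_c(\lambda)=\frac{\sgn b}{2\pi i}\iint e^{\theta_\lambda-\theta_{\bar\lambda}}
\,\xi(x,\bar\lambda)\,v(x)\,m(x,\lambda)\,dx .
\end{equation}
Then $m(x,\bar\lambda)=\overline{m(x,\lambda)}$ and
$s_c(\bar\lambda)=\overline{s_c(\lambda)}$.

\begin{proposition}\label{PJ}
$D(\lambda,v)\ge1$ for all $\lambda\notin\{\kappa_j\}$. Put $F=\ln D$ and
$F_j=\ln D_j$. Then on $\CC_+$,
\begin{gather}
\partial_{\bar\lambda}\Psi=s_c\overline\Psi,\qquad \Delta F=-4|s_c|^2,\label{lap}\\
F(\lambda)=\sum_{j=1}^{M-1}\frac{F_j}\pi\int_{\kappa_j}^{\kappa_{j+1}}
\frac{b\,dt}{|t-\lambda|^2}
+\frac2\pi\iint_{\CC_+}\ln\Big|\frac{\lambda-\bar\zeta}{\lambda-\zeta}\Big|
\,|s_c(\zeta)|^2d^2\zeta .\label{riesz}
\end{gather}
\end{proposition}

\begin{proof}
\step{Step 1 (Proof of \eqref{lap} where $D>0$)}
We have $\partial_\lambda\mathcal G=\frac1{2\pi i}\varphi\otimes\psi$ and
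$\partial_{\bar\lambda}\mathcal G=-\frac1{2\pi i}\bar\varphi\otimes\bar\psi$.
The operator $\mathcal R=(1+\mathcal Gv)^{-1}$ is real, so
$\partial_{\bar\lambda}\Psi=-\mathcal R(\partial_{\bar\lambda}\mathcal G)v\Psi
=s_c\overline\Psi$. Next,
\[
\partial_\lambda F=\tr\big[(\mathcal R-1)(\partial_\lambda\mathcal G)v\big]
=\frac1{2\pi i}\iint\psi v(\Psi-\varphi)\,dx .
\]
Hence $\partial_{\bar\lambda}\partial_\lambda F
=\frac{s_c}{2\pi i}\iint\psi v\overline\Psi\,dx=-|s_c|^2$.

\step{Step 2 (Continuity method)}
Consider the set of $t\in[0,1]$ such that $D(\lambda,tv)\ge1$ for all $\lambda$.
It is closed and contains $0$. By \eqref{HS}, $D(\lambda,tv)$ is bounded and
Lipschitz in $t$, uniformly in $\lambda$. So $D(\cdot,tv)\ge\frac12$ for $t$ near
a point of the set. For such $t$, $\ln D$ is bounded and superharmonic on
$\CC_+$. By Lemma \ref{realaxis} its boundary values are nonnegative, apart from
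the finitely many points $\kappa_j$ and $\infty$. Lindel\"of's minimum principle
gives $\ln D\ge0$. Thus the set is also open, and it contains $1$.

\step{Step 3 (Proof of \eqref{riesz})}
Subtract the sum in \eqref{riesz} from $F$. The difference is bounded and
superharmonic, with zero boundary values off a finite set. By Lindel\"of's
principle it is nonnegative and its greatest harmonic minorant is zero. By the
Riesz decomposition theorem \cite{AG} it is the Green potential of $-\Delta F$.
\end{proof}

Let $I_b(v)=\int_\RR F(a+ib,v)\,da$ for $b>0$. Integrating \eqref{riesz} in $a$
gives
\begin{equation}\label{Ib}
I_b(v)=\sum_{j=1}^{M-1}(\kappa_{j+1}-\kappa_j)F_j
+4\iint_{\CC_+}\min\{b,\im\zeta\}\,|s_c|^2d^2\zeta .
\end{equation}

\begin{proposition}\label{test}
$I_b(v)$ increases to $\frac14\|v\|_{L^2}^2$ as $b\to\infty$. Hence
\eqref{planch} holds for test potentials.
\end{proposition}

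\begin{proof}
\step{Step 1 (Asymptotics of $F(ib)$)}
Let $\lambda=ib$, and define $K^0$ like $K$ with $G^0$ in place of $G$. The
integral of $\rho^{-2}$ over a strip $|y|\le2S$ is $O(b^{-1}\ln b)$. By
\eqref{Gest}, $\|K^0\|_{HS}^2=O(b^{-1}\ln b)$ and
$\|K-K^0\|^2_{HS}=O(b^{-3}\ln b)$. Therefore
\[
F(ib)=-\tfrac12\tr K^2+O(\|K\|_{HS}^3)=-\tfrac12\tr(K^0)^2+o(1/b).
\]
Let $\Phi(\mu,y)=\int e^{i\mu X}\iint v(x'+(X,y))v(x')\,dx'\,dX$, a Schwartz
function. Taking the contours of $G^0$ on the imaginary axis, we find
\[
-\tfrac12\tr(K^0)^2=\frac1{4\pi^2}\iint_{|k'|<b<|k|}\int_0^\infty
\Phi(k-k',y)\,e^{-(k^2-k'^2)y}\,dy\,dk\,dk' .
\]
Put $\mu=k-k'$. The region $|\mu|\ge b$ contributes $o(1/b)$. For $|\mu|<b$, the
variable $k'$ runs over an interval of length $|\mu|$, on which
$(k^2-k'^2)/|\mu|$ lies between $2b-|\mu|$ and $2b+|\mu|$. Dominated convergence
gives
\begin{equation}\label{asym}
bF(ib)\to\frac1{8\pi^2}\int\Phi(\mu,0)\,d\mu=\frac{\|v\|_{L^2}^2}{4\pi}.
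\end{equation}

\step{Step 2 (Comparison with \eqref{riesz})}
The average of $b\ln|(ib-\bar\zeta)/(ib-\zeta)|$ over $b\in[\beta,2\beta]$ tends
to $2\im\zeta$ as $\beta\to\infty$. It is at most
\[
2\int_\beta^{2\beta}\ln\frac{b+\im\zeta}{|b-\im\zeta|}\,db\le C\im\zeta .
\]
By \eqref{riesz}, \eqref{asym} and Fatou's lemma, $\im\zeta\,|s_c|^2$ is
integrable on $\CC_+$. By dominated convergence, the average of $\pi bF(ib)$
tends to $\lim_{b\to\infty}I_b$. Now compare with \eqref{asym}.
\end{proof}

To carry \eqref{planch} to non-integrable $v$, we must show that no part of the
integral of $|\im\lambda||s_c|^2$ escapes to $\RR$ or to $\infty$ under
approximation. The bound by $\mathfrak n$ degenerates near $\RR$, so we use
convexity instead.

\begin{lemma}\label{convex}
For $\lambda\in\CC_+$, the function $F(\lambda,v)$ is convex in $v$.
Consequently, for test potentials with $\|v\|_{L^2},\|v'\|_{L^2}\le R$ and all
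$b>0$,
\begin{equation}\label{lip}
\int_\RR|F(a+ib,v)-F(a+ib,v')|\,da\le3R\,\|v-v'\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1 (Functionals of paths)}
Let the potentials be supported inside $B=[-S,S]^2$. Let $W$ be the measure on
continuous paths $\omega:[-S,S]\to\RR$ with Lebesgue initial distribution and
transition kernel $P$. Let $f$ be a bounded functional that equals $1$ on paths
missing $[-S,S]$. Denote by $\mathcal Z[f]$ the Fredholm determinant on
$(\Gamma,d\zeta)$ of the identity plus the kernel
\[
\frac1{2\pi i}\int(f(\omega)-1)\,\psi\big((\omega(S),S),\zeta\big)\,
\varphi\big((\omega(-S),-S),\zeta'\big)\,W(d\omega).
\]
The integral converges by the Gaussian decay of $P$, and $\mathcal Z$ is
continuous under bounded pointwise convergence of $f$. For
$f=\exp\int v(\omega(s),s)ds$, the Feynman-Kac formula identifies the kernel with
$\frac1{2\pi i}\iint\psi(\zeta)\,v(1-Pv)^{-1}\varphi(\zeta')\,dx$. Hence
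$\mathcal Z[f]=Z(\lambda,v)>0$, by \eqref{Z} and Proposition \ref{PJ}.

\step{Step 2 (Finitely many times)}
Let $\Sigma$ be a finite union of segments $[-S,S]\times\{s_k\}$, $|s_k|<S$. Let
$f=\prod_kg(\omega(s_k),s_k)$, where $g=1$ off $\Sigma$, and put $h=g-1$.
Expanding the product gives the kernel of Step 1 with $h(1-Ph)^{-1}$, acting on
$L^2(\Sigma)$, in place of $v(1-Pv)^{-1}$. Since $Ph$ is nilpotent,
\begin{equation}\label{jan}
\mathcal Z[f]=\det\big(1+\mathcal G(g-1)\big)_{L^2(\Sigma)}
=\sum_{n\ge0}\frac1{n!}\int_{\Sigma^n}J_n\,g^{\otimes n},
\end{equation}
where
\[
J_n(x^1,\dots,x^n)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\Sigma^l}
\det[\mathcal G(x^i,x^k)]_{i,k\le n+l}\,dx^{n+1}\cdots dx^{n+l}.
\]
The kernel $\mathcal G$ is continuous on $\Sigma\times\Sigma$, and the series
converge by Hadamard's inequality. Each $J_n$ is continuous and symmetric, and
vanishes when two of its arguments coincide.

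Suppose $\ln g$ is smooth and supported in the open segments. Smoothing in $x_2$
shows that $f$ is a bounded pointwise limit of the functionals of test potentials
in Step 1. So \eqref{jan} is nonnegative. By weak convergence of measures, the
series stays nonnegative for $g=t\sum_{i\le n}\delta_{x^i}$ on $\Sigma$, $t\ge0$.
It is then a polynomial in $t$ of degree at most $n$, in which $t^n$ has
coefficient $J_n(x^1,\dots,x^n)$. Thus $J_n\ge0$ for all $n$. By H\"older's
inequality, \eqref{jan} is log-convex in $\ln g$.

Now take $s_k\in\delta\mathbb Z$ and $g=e^{\delta v}$, and let $\delta\to0$. It
follows that $\ln Z$ is convex in $v$. So is $F$, since $\ln Z-F$ is linear.

\step{Step 3 (Proof of \eqref{lip})}
Let $\epsilon=\|v-v'\|_{L^2}/2R\in(0,1]$ and $w=v+(v'-v)/\epsilon$, so that
$\|w\|_{L^2}\le3R$. Convexity and $F\ge0$ give
$F(\lambda,v')-F(\lambda,v)\le\epsilon F(\lambda,w)$. By Proposition \ref{test},
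$I_b(w)\le9R^2/4$. Exchange $v$ and $v'$ and add the two estimates.
\end{proof}

Letting $b\to0$ in \eqref{lip} shows that each $F_j$ extends uniquely to a
nonnegative, convex, locally Lipschitz functional on real $L^2(\RR^2)$. This
defines $F_j(v)$ in \eqref{planch}.

\section{The eigenfunction and spectral transformation}\label{S4}

An {\bf eigenfunction} is a continuous distributional solution of
\begin{equation}\label{bvp}
(L_\lambda+v)m=0,\qquad
\lim_{|x|\to\infty}\big(m(x,\lambda)-\chi(x,\lambda)\big)=0 .
\end{equation}

\begin{theorem}\label{T1}
Let $u_0$ be a $\Gr(N,M)_{\ge0}$ KP soliton and let $\lambda\notin\RR$.
\begin{itemize}
\item[(a)] If $v\in L^p(\RR^2)$ is real and $3/2<p<2$, then $D(\lambda,v)\ge1$
and \eqref{bvp} has exactly one solution. With $C$ depending only on $p$ and the
$\kappa_j$,
\[
\|m-\chi\|_{L^\infty}\le C\,\mathfrak n\,e^{C\mathfrak n^2}\|\chi\|_{L^\infty}.
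\]
\item[(b)] There are $v\ge0$, arbitrarily small in $L^2\cap L^\infty$, for which
\eqref{bvp} has no solution.
\end{itemize}
\end{theorem}

\begin{proof}
\step{Step 1 (Proof of (a))}
By \eqref{Gest}, \eqref{rho} and density, $G$ maps $L^p$ into the continuous
functions vanishing at infinity. With Lemma \ref{liouville}, this shows that
\eqref{bvp} is equivalent to $(1+K)m=\chi$ in $L^\infty$. By Proposition
\ref{PJ} and density, $D\ge1$. By \eqref{carleman}, $1+K$ has an inverse
$\mathcal R_H$ on $H$ of norm at most $Ce^{C\mathfrak n^2}$.

It remains to pass from $H$ to $L^\infty$. Let $p'$ be the exponent dual to $p$.
Choose an integer $n$ so large that $\epsilon=1/(2np')$ satisfies
$1/p'\pm\epsilon\in(\frac13,\frac12)$. By \eqref{rho} and the inequalities of
H\"older and Young,
\begin{gather*}
\|K\|_{L^r\to L^{r_1}}\le C\mathfrak n|b|^{\mp3\epsilon}\qquad
\text{if }\tfrac1{r_1}=\tfrac1r\pm\epsilon,\quad r,r_1\in[2p',\infty],\\
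\|f\|_H\le\|v\|_{L^p}^{1/2}\|f\|_{L^{2p'}},\qquad
\|K\|_{H\to L^{2p'}}\le C\mathfrak n\|v\|_{L^p}^{-1/2}.
\end{gather*}
Hence $K^n:L^\infty\to H$ and $K^{n+1}:H\to L^\infty$, and the product of their
norms is at most $(C\mathfrak n)^{2n+1}$. The operator
$\sum_{l=0}^{2n}(-K)^l-K^{n+1}\mathcal R_HK^n$ inverts $1+K$ on $L^\infty$. So
\begin{equation}\label{res}
\|(1+K)^{-1}\|_{L^\infty\to L^\infty}\le Ce^{C\mathfrak n^2},
\end{equation}
and (a) follows from $m-\chi=-(1+K)^{-1}K\chi$.

\step{Step 2 (A lower bound for $\chi$)}
We show that the monic polynomial $\mathfrak z\chi(x,\cdot)$ has only real zeros.
For a polynomial $Q$ put $\ell(Q)=A\,(e^{\theta_{\kappa_j}(x)}Q(\kappa_j))_j\in\CC^N$.
By the Cauchy-Binet formula, the map $Q\mapsto\ell(wQ)$ on polynomials of degree
less than $N$ has determinant $\sum_I\tau_I\prod_{i\in I}w(\kappa_i)$. It is
therefore injective whenever $w>0$ on $\RR$.

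Suppose $\chi(x,\lambda)=0$ with $\lambda\notin\RR$. Taking $w(t)=\lambda-t$, we
get a monic $Q$ of degree at most $N$ with $Q(\lambda)=0$ and $\ell(Q)=0$.
Injectivity for $w=1$ forces the imaginary part of $Q$ to vanish. So $Q$ is
divisible by $w(t)=(t-\lambda)(t-\bar\lambda)$, which contradicts injectivity for
this $w$. We conclude that $|\chi|\ge|b|^N/|\mathfrak z(\lambda)|$.

\step{Step 3 (Proof of (b))}
We use the logarithmic divergence of $\iint|G|^2$, which also underlies the
examples of \cite{C26}. Let $g=G(0,\cdot,\lambda)\chi$, which is bounded on
$\{|x|>1\}$. Lemma \ref{liouville} with $h=\chi$, together with Step 2, shows that
$g\notin L^2(|x|>1)$. So for some $k$, $|g|^2$ has infinite integral over
$\{|x|>1,\ |\arg(i^kg)|\le\pi/4\}$. Choose disjoint bounded subsets $\Omega_l$ of
this set with $c_l=\|g\|_{L^2(\Omega_l)}\ge1$, and put
\[
v=\epsilon\sum_{l\ge1}\frac{|g|\,1_{\Omega_l}}{l\,c_l}.
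\]
Then $\|v\|_{L^2\cap L^\infty}\le C\epsilon$ and $\iint v|g|=\infty$. If $m$
solved \eqref{bvp}, Lemma \ref{liouville} would give
\[
\chi(0)-m(0)=\lim_{R\to\infty}\iint\eta_R\,v\,g\,\frac m\chi\,dx .
\]
But $m/\chi\to1$, so $\re(i^kgm/\chi)\ge|g|/2$ on $\bigcup_l\Omega_l$ for large
$|x|$. Hence the integrals diverge, a contradiction.
\end{proof}

For $v\notin L^1$ the integral \eqref{sc} need not converge, and we define $s_c$
by continuity. The {\bf forward scattering operator} is
\[
T\phi(x,\lambda)=s_c(\lambda)\,e^{\theta_{\bar\lambda}(x)-\theta_\lambda(x)}
\phi(x,\bar\lambda).
\]

\begin{theorem}\label{T2}
Let $3/2<p<2$. The map $v\mapsto s_c$ extends uniquely from test potentials to a
map from real $L^p$ to $L^2_{\rm loc}(\CC\setminus\RR)$ that is Lipschitz on
bounded sets. For real $v\in L^p$ and every $x$, in the sense of distributions on
$\CC\setminus\RR$,
\begin{equation}\label{dbar}
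\partial_{\bar\lambda}m=Tm,\qquad\Delta\ln D=-4|s_c|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $v,v'$ be test potentials in a fixed ball of $L^p$. The bounds below are
locally uniform in $\lambda\in\CC_+$.

\step{Step 1 (Regularity in $\lambda$)}
Since $0\le F\le C\mathfrak n^2$, testing \eqref{lap} against a cutoff bounds
$s_c$ in $L^2_{\rm loc}$. By Theorem \ref{T1} and \eqref{lap}, $|m|\le C$ and
$|\partial_{\bar\lambda}m|\le C|s_c|$. Ellipticity of $\partial_{\bar\lambda}$
bounds $m(x,\cdot)$ in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$, uniformly in $x$.

The same holds for the adjoint eigenfunction
$\Psi^*=e^{-\theta_\lambda}m^*=\psi(1+v\mathcal G)^{-1}$. Indeed, the transposed
kernel has the same majorant and the same determinant, so \eqref{res} applies to
it. The computation leading to \eqref{lap} gives
$\partial_{\bar\lambda}\Psi^*=-\overline{s_c\Psi^*}$.

\step{Step 2 (The difference of two transforms)}
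By the resolvent identity,
\[
s_c[v]-s_c[v']=\frac1{2\pi i}\iint e^{ix\cdot k}\sigma(x,k)\,(v-v')\,dx,
\qquad \sigma=\overline{m^*[v']}\,m[v].
\]
Here $k=(2b,4ab)$ is a smooth coordinate on $\CC_+$. We treat $\sigma$ as the
symbol of a pseudodifferential operator, as is done for the Davey-Stewartson
transform in \cite{NRT}. After multiplying by a cutoff in $k$, Step 1 gives
$\sup_x\|\sigma(x,\cdot)\|_{H^1(\RR^2)}\le C$. Let $g\in L^2$ have inverse
Fourier transform $\check g$. Parseval's identity and the Cauchy-Schwarz
inequality give
\[
\Big|\iint e^{ix\cdot k}\sigma(x,k)g(k)\,dk\Big|^2\le
C\iint\frac{|\check g(x-x')|^2}{1+|x'|^2}\,dx' .
\]
Since $p'>2$, we have $(1+|x|^2)^{-1}\in L^{p'/2}$. So the right side has norm at
most $C\|g\|_{L^2}^2$ in $L^{p'/2}$. By duality,
$\|s_c[v]-s_c[v']\|_{L^2_{\rm loc}}\le C\|v-v'\|_{L^p}$.

This gives the extension. By \eqref{HS} and \eqref{res}, $m$ and $\ln D$ depend
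continuously on $v\in L^p$, locally uniformly in $\lambda$. Hence \eqref{lap}
passes to the limit.
\end{proof}

\begin{theorem}\label{T3}
Let $u_0$ be a $\Gr(N,M)_{\ge0}$ KP soliton and let $3/2<p<2$. The Plancherel
identity \eqref{planch} holds for every real $v\in L^p\cap L^2$. In particular,
\[
8\iint_\CC|\im\lambda|\,|s_c|^2d^2\lambda\le\|v\|_{L^2}^2 .
\]
The map $v\mapsto s_c$ is continuous from real $L^p\cap L^2$ to
$L^2(|\im\lambda|\,d^2\lambda)$.
\end{theorem}

\begin{proof}
Take test potentials $v_n\to v$ in $L^p\cap L^2$, with $L^2$ norms at most $R$.
Then $F(\cdot,v_n)\to F(\cdot,v)$ pointwise on $\CC_+$. By \eqref{lip} and Fatou's
lemma, $|I_b(v)-I_b(v_n)|\le3R\|v-v_n\|_{L^2}$ for all $b>0$. Because this is
uniform in $b$, Proposition \ref{test} and \eqref{Ib} give
\[
\lim_{b\to\infty}I_b(v)=\tfrac14\|v\|_{L^2}^2,\qquad
\lim_{b\to0}I_b(v)=\sum_{j=1}^{M-1}(\kappa_{j+1}-\kappa_j)F_j(v).
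\]
By Theorems \ref{T1} and \ref{T2}, $F(\cdot,v)$ is nonnegative and superharmonic.
It is therefore the Green potential in \eqref{riesz} plus a nonnegative harmonic
function $h$. As $I_b(v)<\infty$, the Herglotz representation shows that $h$ is
the Poisson integral of a finite measure $\nu$. Thus
\[
I_b(v)=\nu(\RR)+4\iint_{\CC_+}\min\{b,\im\zeta\}\,|s_c|^2d^2\zeta .
\]
Subtracting the limits at $b=\infty$ and $b=0$ proves \eqref{planch}.

Finally, if $v_n\to v$ is any convergent sequence in real $L^p\cap L^2$, then
$s_c[v_n]\to s_c[v]$ in $L^2_{\rm loc}(\CC\setminus\RR)$. The weighted norms
converge by \eqref{planch}, so the convergence is strong.
\end{proof}

\section{The Cauchy integral equation}\label{S5}

Let $\mathcal C\phi(\lambda)=\frac1\pi\iint_\CC\frac{\phi(\zeta)}{\lambda-\zeta}\,d^2\zeta$.
For real $\lambda$ we define $m$ by the integral equation $(1+K)m=\chi$.

\begin{theorem}\label{T4}
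Let $u_0$ be a $\Gr(N,M)_{\ge0}$ KP soliton and let $v\in L^1\cap L^2$ be real.
Then $\mathfrak z\,m(x,\cdot)$ is continuous on $\CC\setminus\{\kappa_j\}$. For
$\lambda\notin\{\kappa_j,z_n\}$,
\begin{gather}
\|m(\cdot,\lambda)\|_{L^\infty}\le
C\exp\big(C\|v\|_{L^1\cap L^2}^2\big)\|\chi(\cdot,\lambda)\|_{L^\infty},
\label{unif}\\
m(x,\lambda)=1+\sum_{n=1}^N\frac{m_n(x)}{\lambda-z_n}+\mathcal CTm(x,\lambda),
\label{cie}
\end{gather}
where $m_n=\lim_{\lambda\to z_n}(\lambda-z_n)m$ and the integral converges
absolutely. Put $\gamma_j=-\frac1\pi\iint\xi_j\,v\,m(x,\kappa_j+0^+)\,dx$. Then
$\gamma_j<1/\pi$, and
\begin{gather}
m(x,\kappa_j+0^+e^{i\alpha})=\frac{m(x,\kappa_j+0^+)}{1-\gamma_j|\alpha|},
\qquad|\alpha|\le\pi,\label{disc}\\
\iint(u^2-u_0^2)\,dx=8\iint_\CC|\im\lambda|\,|s_c|^2d^2\lambda
+4\sum_{j=1}^M\kappa_j\ln(1-\pi\gamma_j).\label{trace}
\end{gather}
\end{theorem}

\begin{proof}
\step{Step 1 (Proof of \eqref{unif})}
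By \eqref{Gest} and \eqref{rho}, $|G|$ is majorized by a convolution kernel that
is bounded in $L^\infty+L^{8/3}$, uniformly in $\lambda$. Multiplication by $v$
maps $H$ into $L^1\cap L^{4/3}$, and $L^\infty+L^8$ into $L^1\cap L^{8/5}$. So $K$
maps $H$ into $L^\infty+L^8$, and the latter into $L^\infty\subset H$. Since
$D\ge1$ by density, \eqref{carleman} and the formula
$(1+K)^{-1}=1-K+K^2\mathcal R_H$ give \eqref{unif}.

By the resolvent identity, $(1+K)^{-1}$ depends continuously on
$v\in L^1\cap L^2$ as an operator on $L^\infty$, uniformly in $\lambda$. Hence the
continuity of $\mathfrak zm$ and formula \eqref{sc} pass from test potentials
to $v$.

\step{Step 2 (Proof of \eqref{cie})}
For a test potential, the set of $x'\in\operatorname{supp}v$ with $\rho\le\Lambda$
has area $O(\Lambda/|\lambda|)$, uniformly in $x$. With \eqref{Gest} and
\eqref{rho} this gives $\|K\|_{L^\infty\to L^\infty}\to0$ as $|\lambda|\to\infty$.
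By \eqref{HS} the same is true for $v\in L^1\cap L^2$. So $m\to1$ as
$|\lambda|\to\infty$.

By \eqref{sc} and \eqref{unif}, $|s_c|\le C_v(1+d^{-1})$. Thus $Tm$ has at most
first order singularities at the points $\kappa_j,z_n$. Moreover $s_c/|\zeta|$ is
integrable near $\infty$. Where $|\im\zeta|<1/|\zeta|$, this holds because $s_c$
is bounded. On the complement it follows from Theorem \ref{T3} and the
Cauchy-Schwarz inequality, since $|\im\zeta|^{-1}|\zeta|^{-2}$ is integrable
there.

The function $m-\sum_nm_n/(\lambda-z_n)$ is continuous across
$\RR\setminus\{\kappa_j,z_n\}$, and it is $o(|\lambda-z|^{-1})$ at each of the
excluded points $z$. By \eqref{dbar}, its distributional
$\bar\partial$-derivative on all of $\CC$ is $Tm$. Apply the Cauchy-Pompeiu
formula on the disc $|\zeta|<R$ and let $R\to\infty$.

\step{Step 3 (Proof of \eqref{disc} and \eqref{trace})}
Let $v$ first be a test potential. As $\lambda\to\kappa_j$ along the ray of angle
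$\alpha$, the definition of $\Pi_\lambda$ gives, locally uniformly in $x,x'$,
\begin{equation}\label{Pilim}
\Pi_\lambda\to\Pi_j+\frac{|\alpha|}\pi\,\varphi_j\otimes\psi_j .
\end{equation}
At $|\alpha|=\pi$ the limit is $\Pi_{j-1}$. The determinant formula for a rank one
perturbation gives
\[
1-\pi\gamma_j=\frac{Z_{j-1}}{Z_j},\qquad\text{that is,}\qquad
\ln(1-\pi\gamma_j)=F_{j-1}-F_j+\iint\chi_j\xi_j\,v\,dx .
\]
So $1-\gamma_j|\alpha|>0$, and the inversion formula for a rank one perturbation
gives \eqref{disc}. By Step 1, both identities extend to $v\in L^1\cap L^2$.

By \eqref{pf}, $\sum_j\kappa_j\chi_j(x)\xi_j(x)$ is the coefficient of $\zeta^{-2}$
in $\chi\xi$ at infinity. This coefficient is the variance of
$\sum_{i\in I}\kappa_i$ under the weights $\tau_I/\tau$, which equals
$\partial_{x_1}^2\ln\tau=u_0/2$. Since $F_0=F_M=0$, summation by parts gives
\[
4\sum_{j=1}^M\kappa_j\ln(1-\pi\gamma_j)
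=4\sum_{j=1}^{M-1}(\kappa_{j+1}-\kappa_j)F_j+2\iint u_0v\,dx .
\]
Combining this with \eqref{planch} proves \eqref{trace}.
\end{proof}

\begin{example}\rm
Take $N=1$, $M=2$, $A=(1,a_0)$ with $a_0>0$, $\kappa_1\kappa_2\ne0$ and $z_1=0$.
This is the setting of \cite{Wu19}. Then \eqref{cie} is the Cauchy integral
equation of that paper, and $\gamma_1$ is its constant $\gamma$. Here
$\varphi_2=s_d\varphi_1$ with $s_d=-\kappa_1/(a_0\kappa_2)$. The limits
\eqref{Pilim} at $\kappa_2+0^+e^{i\alpha}$ and at $\kappa_1+0^+e^{i(\pi+\alpha)}$
both equal $\frac{|\alpha|}\pi\Pi_1$. By density, Wu's matching condition
\[
m(x,\kappa_2+0^+e^{i\alpha})=s_d\,e^{\theta_{\kappa_1}-\theta_{\kappa_2}}\,
m(x,\kappa_1+0^+e^{i(\pi+\alpha)})
\]
holds for every real $v\in L^1\cap L^2$. We do not assert the $x$-weighted
remainder bounds of \cite{Wu19} in this class. Since
$(1-\pi\gamma_1)(1-\pi\gamma_2)=1$, the trace formula reads
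\[
\iint(u^2-u_0^2)\,dx=8\iint_\CC|\im\lambda|\,|s_c|^2d^2\lambda
-4(\kappa_2-\kappa_1)\ln(1-\pi\gamma).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} D. H. Armitage, S. J. Gardiner: \textit{Classical potential theory}.
Springer, 2001.

\bibitem{BPP11} M. Boiti, F. Pempinelli, A. K. Pogrebkov: Green's function of heat
operator with pure soliton potential. arXiv:1201.0152.

\bibitem{BPP14} M. Boiti, F. Pempinelli, A. K. Pogrebkov: IST of KPII equation for
perturbed multisoliton solutions. \textit{Amer. Math. Soc. Transl. Ser. 2} 234
(2014), 49-73.

\bibitem{BCR} A. Borodin, I. Corwin, D. Remenik: Multiplicative functionals on
ensembles of non-intersecting paths. arXiv:1301.7450.

\bibitem{C26} X. Chen: Scattering for the KP-II equation. arXiv:2610.13753.

\bibitem{DS} N. Dunford, J. T. Schwartz: \textit{Linear operators, Part II}.
Interscience, 1963.

\bibitem{EM98} B. Eynard, M. L. Mehta: Matrices coupled in a chain I.
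\textit{J. Phys. A} 31 (1998), 4449-4456.

\bibitem{G97} P. G. Grinevich: Nonsingularity of the direct scattering transform
for the KP II equation with real exponentially decaying at infinity potential.
arXiv:solv-int/9509010.

\bibitem{KM59} S. Karlin, J. McGregor: Coincidence probabilities.
\textit{Pacific J. Math.} 9 (1959), 1141-1164.

\bibitem{KS03} R. Killip, B. Simon: Sum rules for Jacobi matrices and their
applications to spectral theory. \textit{Ann. of Math.} 158 (2003), 253-321.

\bibitem{K17} Y. Kodama: \textit{KP solitons and the Grassmannians}. Springer, 2017.

\bibitem{M15} T. Mizumachi: Stability of line solitons for the KP-II equation in
$\RR^2$. \textit{Mem. Amer. Math. Soc.} 238 (2015), no. 1125.

\bibitem{MST11} L. Molinet, J.-C. Saut, N. Tzvetkov: Global well-posedness for the
KP-II equation on the background of a non-localized solution. \textit{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 653-676.

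\bibitem{NRT} A. Nachman, I. Regev, D. Tataru: A nonlinear Plancherel theorem with
applications to global well-posedness for the defocusing Davey-Stewartson equation
and to the inverse boundary value problem of Calder\'on. \textit{Invent. Math.}
220 (2020), 395-451.

\bibitem{NK87} R. G. Novikov, G. M. Khenkin: The $\bar\partial$-equation in the
multidimensional inverse scattering problem. \textit{Russian Math. Surveys} 42
(1987), no. 3, 109-180.

\bibitem{P24} L. Pompili: On the B\"acklund transform and the stability of the line
soliton of the KP-II equation on $\RR^2$. arXiv:2412.12530.

\bibitem{QR26} J. Quastel, C. A. Rodriguez: Airy path integral representation for
the Kadomtsev-Petviashvili equation. arXiv:2611.31500.

\bibitem{S05} B. Simon: \textit{Trace ideals and their applications}, 2nd ed.
Amer. Math. Soc., 2005.

\bibitem{VA04} J. Villarroel, M. J. Ablowitz: On the initial value problem for the
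KPII equation with data that do not decay along a line. \textit{Nonlinearity} 17
(2004), 1843-1866.

\bibitem{W87} M. V. Wickerhauser: Inverse scattering for the heat operator and
evolutions in $2+1$ variables. \textit{Comm. Math. Phys.} 108 (1987), 67-89.

\bibitem{W88} M. V. Wickerhauser: Hamilton's form for the Kadomtsev-Petviashvili
equation. \textit{J. Math. Phys.} 29 (1988).

\bibitem{Wu19} D. Wu: The direct scattering problem for the perturbed
$\Gr(1,2)_{\ge0}$ Kadomtsev-Petviashvili solitons. arXiv:1905.05479.

\bibitem{Wu21} D. Wu: The direct scattering problem for perturbed
Kadomtsev-Petviashvili multi line solitons. arXiv:2104.05210.

\bibitem{Wu22} D. Wu: Stability of Kadomtsev-Petviashvili multi-line solitons.
arXiv:2205.07432.

\bibitem{ZF71} V. E. Zakharov, L. D. Faddeev: Korteweg-de Vries equation: a
completely integrable Hamiltonian system. \textit{Funct. Anal. Appl.} 5 (1971),
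280-287.

\end{thebibliography}
\end{document}
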